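\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CKZ}{\mathrm{CKZ}}
\newcommand{\MB}{\mathrm{MBGYA}}
\newcommand{\gen}{\mathrm{gen}}
\allowdisplaybreaks

\begin{document}
\title{$\mf$-divergence bounds in lossy compression: a reduction to relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Masiha, Gohari and Yassaee proved a finite blocklength converse for lossy
compression in terms of mutual $\mf$-information, for every convex $\mf$ with
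$1/\mf''$ positive and concave. Their proof rests on the subadditivity of
$\Phi$-entropy and on several properties of two kinds of $\mf$-information.
(i) We prove the theorem in full without these tools. Replacing $1/\mf''$ by one
of its chords reduces the key step to the non-negativity of ordinary relative
entropy. (ii) The same step gives their generalized Sanov bound.
(iii) For completeness, we also prove their supermodularity and generalization
error bounds, by a separate argument based on a known convexity property.
\end{abstract}

\section{Introduction}

The $\mf$-divergences of Ali and Silvey \cite{AS} and Csisz\'ar \cite{C67} obey
the data processing inequality, but in general they have no chain rule. Ziv and
Zakai \cite{ZZ} used data processing to bound the performance of lossy source
codes of blocklength one. Masiha, Gohari and Yassaee \cite[Theorem 6]{MGY}
obtained a single-letter bound for every blocklength. If $1/\mf''$ is positive
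and concave, then a code of blocklength $n$ with $N$ codewords yields a channel
$P_{\hat X|X}$ with the same average distortion and with
\begin{equation}\label{eq:intro}
 n\,I_\mf(X;\hat X)\le \frac1N\,\mf(N)+\Big(1-\frac1N\Big)\mf(0).
\end{equation}
Their paper has three applications. We regard this one as its main theorem,
since its proof draws on nearly all of the theory developed there.

That proof starts from the subadditivity of $\Phi$-entropy, a theorem about
arbitrary densities on a product space. A code, however, produces only very
special densities. Given the message, the source is conditioned on an event, so
its density takes two values. We show that for such densities it is enough to
treat the case in which $1/\mf''$ is \emph{affine}. In that case $D_\mf$ is
essentially the relative entropy of a mixture or the $\chi^2$-divergence, and the
required inequality takes one line.

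The results are the following.
\begin{itemize}
\item We prove the converse \cite[Theorem 6]{MGY} for arbitrary alphabets, for
the whole class of functions, and for both kinds of $\mf$-information
(Theorem~\ref{thm:main}). The proof consists of Lemma~\ref{lem:event},
Lemma~\ref{lem:G} and one displayed chain of inequalities. Its tools are
Taylor's formula and Jensen's inequality for functions of one variable.
\item The same two lemmas give the generalized Sanov bound
\cite[Theorem 2]{MGY} (Theorem~\ref{thm:sanov}).
\item Randomized learning algorithms produce general densities, to which the
chord argument does not apply. For them we give a short self-contained proof of
\cite[Proposition 1 and Theorem 14]{MGY}. The key fact in that part is known,
and Theorems~\ref{thm:sanov} and~\ref{thm:main} do not use it.
\end{itemize}

Section~\ref{sec:div} states the inequality for events and applies it to tail
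probabilities. Section~\ref{sec:info} computes the $\mf$-entropies of a uniform
variable. Section~\ref{sec:lossy} proves the main theorem and compares the
argument with earlier work, and Section~\ref{sec:gen} treats generalization
error. The remaining proofs are collected in Section~\ref{sec:proofs}.

\subsection{Notation and preliminaries}
Alphabets are arbitrary measurable spaces unless we say otherwise. We write
$X^n=(X_1,\dots,X_n)$, $x_+=\max\{x,0\}$, and $P_XQ_W$ for a product measure.
We set $0\ln 0=0$. Results of \cite{MGY} are numbered as in its arXiv version.
None of them is used in our proofs.

\section{$\mf$-divergence}\label{sec:div}

\begin{definition}[{\cite[Definition 3]{MGY}}]
The class $\F$ consists of the convex functions $\mf$ on $[0,\infty)$ with
$\mf(1)=0$ and $\mf(0)=\mf(0^+)$ such that, on $(0,\infty)$, $\mf''$ is positive
and $h:=1/\mf''$ is concave.
\end{definition}

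For $\mf\in\F$, let $D_\mf(P\|Q)=\E_Q\,\mf(dP/dQ)$ if $P\ll Q$, and
$D_\mf(P\|Q)=\infty$ otherwise. Since $\mf$ is convex, $D_\mf(P\|Q)$ is
non-negative and convex in $P$.

A positive concave function on $(0,\infty)$ is non-decreasing. Thus $h$ is
non-decreasing and extends continuously to $0$ with $h(0)\ge0$. Concavity then
gives
\begin{equation}\label{eq:h}
 h(st)\ge s\,h(t),\qquad 0\le s\le1,\quad t\ge0 .
\end{equation}
In particular $\mf''(s)\le \mf''(1)/s$ on $(0,1]$, so $\mf(0)$ is finite. Define
\begin{equation}\label{eq:G}
 G(L)=G_\mf(L):=\frac1L\,\mf(L)+\Big(1-\frac1L\Big)\mf(0),\qquad L>0 .
\end{equation}
Note that $G(1/p)=D_\mf(P(\cdot|A)\|P)$ for any event $A$ of probability $p>0$.

\subsection{Conditioning independent variables on an event}

\begin{lemma}\label{lem:event}
Let $X_1,\dots,X_n$ be independent and let $A$ be an event of probability
$p>0$. Then for every $\mf\in\F$,
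\[
 \sum_{i=1}^n D_\mf(P_{X_i|A}\|P_{X_i})\le G(1/p).
\]
\end{lemma}
This is the step that uses the chord. It is proved in Section~\ref{pf:event}.

\subsubsection{Application}

\begin{theorem}\label{thm:sanov}
Let $X_1,\dots,X_n$ be i.i.d.\ with law $P_X$, let $W\sim P_W$ be independent of
them, and let $\ell(x,w)$ be real-valued and measurable. Suppose that
$\gamma:=\mathbb{P}[\frac1n\sum_i\ell(X_i,W)\ge\delta]>0$. Then for every
$\mf\in\F$,
\begin{align}
 G(1/\gamma)&\ge \inf_Q\ nD_\mf(Q_{XW}\|P_XQ_W),\label{eq:sanovA}\\
 G(1/\gamma)&\ge \inf_Q\big\{nD_\mf(Q_{XW}\|P_XP_W)-(n-1)D_\mf(Q_W\|P_W)\big\}.
 \label{eq:sanovB}
\end{align}
Both infima are over the laws $Q_{XW}$ with $\E_Q[\ell(X,W)]\ge\delta$ and
$D_\mf(Q_W\|P_W)<\infty$.
\end{theorem}
See Section~\ref{pf:sanov} for the proof.

\begin{remark}
The statement of \cite[Theorem 2]{MGY} is \eqref{eq:sanovB} with $P_XQ_W$ in
place of $P_XP_W$, whereas the proof given there works with $P_XP_W$.
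Theorem~\ref{thm:sanov} covers both readings. Indeed, \eqref{eq:sanovA} implies
the printed statement and shows that its subtracted term can be dropped.
\end{remark}

\section{$\mf$-information}\label{sec:info}

The main theorem concerns two notions of mutual $\mf$-information, taken from
\cite{ZZ} and \cite{MBGYA} respectively:
\begin{align*}
 I^{\CKZ}_\mf(X;W)&=D_\mf(P_{XW}\|P_XP_W),\\
 I^{\MB}_\mf(X;W)&=\inf_{Q_W}\big\{D_\mf(P_{XW}\|P_XQ_W)-D_\mf(P_W\|Q_W)\big\}.
\end{align*}
The infimum is over the laws $Q_W$ with $D_\mf(P_W\|Q_W)<\infty$. The choice
$Q_W=P_W$ shows that $I^{\MB}_\mf\le I^{\CKZ}_\mf$. For either notion, the
$\mf$-entropy of a discrete variable $K$ is $H_\mf(K)=I_\mf(K;K)$. We need it
only for uniform $K$.

\begin{lemma}\label{lem:G}
Let $\mf\in\F$.
\begin{enumerate}[(i).]
\item $G$ is increasing and concave on $(0,\infty)$.
\item If $K$ is uniform on $N$ points, then
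$H^{\CKZ}_\mf(K)=H^{\MB}_\mf(K)=G(N)$.
\end{enumerate}
\end{lemma}
See Section~\ref{pf:G} for the proof.

\section{Lossy compression with mutual $\mf$-information}\label{sec:lossy}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu$ on $\mathcal X$, and let
$d:\mathcal X\times\hat{\mathcal X}\to\mathbb R$ be a distortion function, which
may take negative values. An $(n,R,D)$ code maps $X^n$ to a message
$M\in\{1,\dots,N\}$, where $N=2^{nR}$, and maps $M$ to a sequence $\hat X^n$
with $\frac1n\sum_i\E[d(X_i,\hat X_i)]\le D$.

\begin{theorem}[{\cite[Theorem 6]{MGY}}]\label{thm:main}
Let $K$ be uniform on $\{1,\dots,2^{nR}\}$. Every $(n,R,D)$ code yields a channel
$P_{\hat X|X}$ such that, with $X\sim\mu$, we have $\E[d(X,\hat X)]\le D$ and
\[
 I^{\CKZ}_\mf(X;\hat X)\le\frac1nH^{\CKZ}_\mf(K),\qquad
 I^{\MB}_\mf(X;\hat X)\le\frac1nH^{\MB}_\mf(K)
 \qquad\text{for all }\mf\in\F.
\]
In particular, \eqref{eq:intro} holds for both notions.
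\end{theorem}

\begin{proof}
Let $T$ be uniform on $\{1,\dots,n\}$ and independent of $X^n$, and put
$(X,\hat X)=(X_T,\hat X_T)$. This pair does not depend on $\mf$, and it has
$X\sim\mu$ and $\E[d(X,\hat X)]\le D$. Let $p_m=\mathbb P[M=m]$. Summing over
the messages with $p_m>0$, we get
\[
 nI^{\CKZ}_\mf(X;\hat X)
 \overset{(a)}{\le}\sum_m p_m\sum_{i=1}^nD_\mf(P_{X_i|M=m}\|\mu)
 \overset{(b)}{\le}\sum_m p_m\,G(1/p_m)
 \overset{(c)}{\le}G(N).
\]
For (a), write
$I^{\CKZ}_\mf(X;\hat X)=\sum_y\mathbb P[\hat X=y]\,D_\mf(P_{X|\hat X=y}\|\mu)$.
Since $\hat X$ is a function of $(M,T)$, the law $P_{X|\hat X=y}$ is the average
of the laws $P_{X_i|M=m}$ with weights $\mathbb P[M=m,T=i\,|\,\hat X=y]$. So (a)
follows from the convexity of $\mf$. Step (b) is Lemma~\ref{lem:event} for the
event $\{M=m\}$. Step (c) is Jensen's inequality, by Lemma~\ref{lem:G}(i) and
$\sum_mp_m\cdot(1/p_m)\le N$.

Both claims now follow from Lemma~\ref{lem:G}(ii) and
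$I^{\MB}_\mf\le I^{\CKZ}_\mf$.
\end{proof}

\subsection{Related work}

The proof in \cite{MGY} is the only earlier proof of Theorem~\ref{thm:main} that
we know. Recent work quotes the superadditivity result of that paper \cite{AG}
or uses mutual $\mf$-information in other converses \cite{FYY}. We keep the
standard time-sharing variable $T$ used in \cite{MGY}. The proof there also
needs the following five ingredients.
\begin{enumerate}
\item Subadditivity of $\Phi$-entropy, quoted from \cite[Theorem 14.1]{BLM}.
This theorem goes back to Lata{\l}a and Oleszkiewicz \cite{LO}. Its usual proofs
go through a joint convexity property or a variational formula; see
\cite[Theorem 4.4]{Cha}.
\item Supermodularity of $D_\mf$ and then, by induction, superadditivity of both
$\mf$-informations.
\item Data processing for both notions, quoted from \cite{MBGYA} in the case of
$I^{\MB}_\mf$.
\item Convexity of both notions in the channel. For $I^{\MB}_\mf$ this uses the
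joint convexity of the Jensen gap of $\mf$, quoted from \cite{BLM}.
\item Concavity of both $\mf$-entropies. For $H^{\CKZ}_\mf$ this is derived from
the sign of $\mf'''$.
\end{enumerate}
Lemma~\ref{lem:event} replaces the first two. By Lemma~\ref{lem:G}(ii), the
MBGYA bound is a consequence of the CKZ bound, so all that remains of the third
and fourth is step (a). The fifth is replaced by the one-line
Lemma~\ref{lem:G}(i), which needs no third derivative.

Several of our ingredients are classical. For $\mf(t)=t\ln t$,
Lemma~\ref{lem:event} underlies Csisz\'ar's proof of Sanov's bound \cite{C84}
and the entropic proofs of Chang's lemma (see \cite{HL}). For general
$\mf\in\F$, it is implicit in the proof of \cite[Theorem 2]{MGY}, where it comes
from supermodularity. Formula \eqref{eq:kernel} below is the usual integral
representation of $\mf$-divergences \cite{LV}, \cite[Proposition 3]{SV}.
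Interpolating a function at the sign changes of a kernel is the method of Karlin
and Novikoff \cite{KN}. The functions $(1-\theta+\theta t)\ln(1-\theta+\theta t)$
appear as examples in \cite[Section 6]{MGY}. What we have not seen before is the
reduction of the whole class $\F$ to these examples and the quadratic, by
interpolating $1/\mf''$.

\section{Generalization error of learning algorithms}\label{sec:gen}

For general densities we use the joint convexity of the Bregman divergence of
$\mf$. This property and its equivalence with subadditivity are known
\cite[Theorem 4.4]{Cha}. We claim no new idea in this section, and include it so
that all three applications of \cite{MGY} are covered.

\begin{proposition}[{\cite[Proposition 1 and Corollary 1]{MGY}}]\label{prop:super}
Let $\mf\in\F$, let $P$ be any law of $(X^n,W)$, and let
$Q=Q_{X_1}\cdots Q_{X_n}Q_W$. Then
\[
 D_\mf(P\|Q)+(n-1)D_\mf(P_W\|Q_W)\ge\sum_{i=1}^nD_\mf(P_{X_iW}\|Q_{X_i}Q_W).
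\]
The case $n=2$ says that $D_\mf$ is supermodular.
\end{proposition}

Consider a learning algorithm $P_{W|X^n}$ trained on i.i.d.\ samples
$X_i\sim\mu$, with a loss function $\ell$. Put
$\gen(w,x)=\E_\mu[\ell(X,w)]-\ell(x,w)$. The expectations of $\gen$ below are
assumed to be finite. Define
\[
 \U_1(R)=\sup_{P_{W|X^n}:\,I_\mf(X^n;W)\le R}\frac1n\sum_{i=1}^n\E[\gen(W,X_i)],
 \qquad
 \U_2(R)=\sup_{P_{W|X}:\,I_\mf(X;W)\le R}\E[\gen(W,X)].
\]

\begin{theorem}[{\cite[Theorem 14]{MGY}}]\label{thm:gen}
For $\mf\in\F$ and either notion of $\mf$-information, $\U_1(R)\le\U_2(R/n)$. In
particular, the generalization error of an algorithm is at most
$\U_2(I_\mf(X^n;W)/n)$. For the CKZ notion and a finite alphabet $\mathcal X$,
the supremum defining $\U_2$ may be restricted to variables $W$ with at most
$|\mathcal X|+1$ values.
\end{theorem}
The two results are proved in Sections~\ref{pf:super} and~\ref{pf:gen}.

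\begin{remark}
The explicit generalization bounds of \cite{MGY} come from a lower bound on
distortion \cite[Theorem 10]{MGY}, valid for any convex $\mf$. It follows from
the Fenchel--Young inequality $ry\le\mf(r)+\mf^*(y)$, where
$\mf^*(y)=\sup_{r\ge0}\{ry-\mf(r)\}$. Take $r=dP_{X\hat X}/d(P_XQ_{\hat X})$ and
$y=-\beta d(x,\hat x)-a$, with $\beta>0$ and $a\in\mathbb R$. Integrating against
$P_XQ_{\hat X}$ gives
\[
 \E[d(X,\hat X)]\ge-\frac1\beta\Big(a+D_\mf(P_{X\hat X}\|P_XQ_{\hat X})
 +\sup_{\hat x}\E\,\mf^*\big(-\beta d(X,\hat x)-a\big)\Big).
\]
Optimizing over $Q_{\hat X}$, $a$ and $\beta$ yields that theorem.
\end{remark}

\section{Future work}
We leave two questions open.
\begin{itemize}
\item Can Proposition~\ref{prop:super} also be reduced to affine $1/\mf''$? Our
control of the sign changes relies on the density taking only two values.
\item Which convex functions outside $\F$ satisfy Lemma~\ref{lem:event}? The
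proof of the CKZ bound in Theorem~\ref{thm:main} applies to any such function
for which $G$ is concave.
\end{itemize}

\section{Proofs of the results}\label{sec:proofs}

The first two subsections complete the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Lemma \ref{lem:event}}\label{pf:event}

The case $p=1$ is trivial, so let $L=1/p>1$. Put $Y=L\mathbf 1_A$ and
$Y_i=\E[Y|X_i]$. These variables lie in $[0,L]$ and have mean $1$, and $Y_i$ is
the density of $P_{X_i|A}$ with respect to $P_{X_i}$. We must show that
\[
 \Delta(\mf):=\E\,\mf(Y)-\sum_i\E\,\mf(Y_i)\ge0 .
\]
The functional $\Delta$ is linear and vanishes on the function $t-1$.

\medskip\noindent\emph{Step 1: affine $h$.}
Suppose $h(t)=a+bt$ with $a,b\ge0$ and $a+b>0$. If $b=0$, then $\mf(t)$ is
$(t-1)^2$ up to a positive factor and a multiple of $t-1$. For this function,
independence gives
\[
 \Delta=\E\Big[\Big(Y-1-\sum_i(Y_i-1)\Big)^2\Big]\ge0 .
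\]
If $b>0$, then in the same sense $\mf(t)$ is
$(1-\theta+\theta t)\ln(1-\theta+\theta t)$, where $\theta=b/(a+b)\in(0,1]$. Put
$U=1-\theta+\theta Y\ge0$ and $U_i=\E[U|X_i]=1-\theta+\theta Y_i$. We have
$\E[U_i\ln U_i]=\E[U\ln U_i]$, where integrands with the factor $U$ are taken to
be zero on $\{U=0\}$. The inequality $x\ln(x/y)\ge x-y$ and independence give
\[
 \Delta=\E\Big[U\ln\frac{U}{U_1\cdots U_n}\Big]\ge\E[U-U_1\cdots U_n]=0 .
\]

\medskip\noindent\emph{Step 2: replacing $h$ by a chord.}
Let $k_t(x)=(t-x)_+$ for $t\le1$ and $k_t(x)=(x-t)_+$ for $t>1$. Taylor's formula
at $1$ reads
\[
 \mf(x)=\mf'(1)(x-1)+\int_0^Lk_t(x)\,\mf''(t)\,dt,\qquad 0\le x\le L,
\]
where the case $x=0$ follows by monotone convergence. Applying Tonelli's theorem
to each of the finite expectations in $\Delta(\mf)$, we get
\begin{equation}\label{eq:kernel}
 \Delta(\mf)=\int_0^L\frac{\kappa(t)}{h(t)}\,dt,\qquad
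 \kappa(t):=\E\,k_t(Y)-\sum_i\E\,k_t(Y_i).
\end{equation}
The kernel $\kappa$ does not depend on $\mf$, and $\kappa(0)=\kappa(L)=0$. It is
continuous, also at $t=1$, because all the variables have mean $1$.

Since $Y\in\{0,L\}$, the term $\E\,k_t(Y)$ equals $(1-p)t$ on $[0,1]$ and $1-pt$
on $[1,L]$. Each term $\E\,k_t(Y_i)$ is convex in $t$ on each of these intervals.
Hence \emph{$\kappa$ is concave on $[0,1]$ and on $[1,L]$}. As $\kappa$ vanishes
at $0$ and $L$, it follows that if $\kappa(t)<0$, then $\kappa<0$ on the closed
segment between $t$ and $1$. So $\{\kappa<0\}$ is either empty, in which case we
are done, or an interval $(u,v)$.

Let $\lambda(t)=a+bt$ agree with $h$ at $u$ and $v$. By concavity,
\[
 \lambda\le h\ \text{ on }(u,v),\qquad
 \lambda\ge h\ \text{ on }[0,\infty)\setminus(u,v).
\]
The second inequality shows that $\lambda(0)\ge0$ and that $\lambda>0$ on
$[v,\infty)$. Thus $a,b\ge0$ and $a+b>0$. Let $\varphi\in\F$ have
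$\varphi''=1/\lambda$. Both $\kappa$ and $1/h-1/\lambda$ are non-positive on
$(u,v)$ and non-negative on the rest of $(0,L)$. By \eqref{eq:kernel},
\[
 \Delta(\mf)-\Delta(\varphi)
 =\int_0^L\kappa(t)\Big(\frac1{h(t)}-\frac1{\lambda(t)}\Big)dt\ge0,
\]
and $\Delta(\varphi)\ge0$ by Step 1. \qed

\begin{example}
Let $X_1,X_2$ be independent fair bits and $A=\{X_1=X_2=1\}$, so that $L=4$. Then
$\kappa(t)$ equals $-t/4$ on $[0,1]$, $3t/4-1$ on $[1,2]$, and $1-t/4$ on
$[2,4]$. For every $\mf\in\F$, the proof uses the chord of $1/\mf''$ over
$[0,4/3]$.
\end{example}

\subsection{Proof of Lemma \ref{lem:G}}\label{pf:G}

Proof of (i): we have $G(L)=\mf(0)+\int_0^1\mf'(sL)\,ds$, and $\mf'$ is
increasing and concave because $\mf''=1/h$ is positive and non-increasing.

\medskip\noindent
Proof of (ii): let $J(s)=\frac1N\mf(s)+(1-\frac1N)\mf(0)-\mf(s/N)$. By
\eqref{eq:h},
\[
 J''(s)=\frac1{Nh(s)}-\frac1{N^2h(s/N)}\ge0 .
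\]
For a law $Q=(q_1,\dots,q_N)$ with positive entries, Jensen's inequality gives
\[
 D_\mf(P_{KK}\|P_KQ)-D_\mf(P_K\|Q)=\sum_{k=1}^Nq_kJ(1/q_k)\ge J(N)=G(N).
\]
Equality holds for $Q=P_K$, and for this choice the left side is
$H^{\CKZ}_\mf(K)$. \qed

\subsection{Proof of Theorem \ref{thm:sanov}}\label{pf:sanov}

Let $A$ be the event that defines $\gamma$. We may assume that the variables
$\ell(X_i,W)$ are bounded on $A$. Otherwise, apply the argument below to
$A\cap\{\max_i|\ell(X_i,W)|\le k\}$, let $k\to\infty$, and use the continuity of
$G$.

Let $T$ be an independent uniform index, and let $Q_{XW}$ be the law of
$(X_T,W)$ given $A$. Then $\E_Q[\ell(X,W)]\ge\delta$. Let $p(w)$ be the
probability of the section $A_w=\{x^n:(x^n,w)\in A\}$, so that
$dQ_W/dP_W=c(w):=p(w)/\gamma\le1/\gamma$. For $p(w)>0$, let $g_w$ be the density
of $Q_{X|W=w}=\frac1n\sum_iP_{X_i|A_w}$ with respect to $P_X$. Put $g_w=1$ when
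$p(w)=0$. By Fubini's theorem, $g_w(x)$ can be taken jointly measurable.
Convexity and Lemma~\ref{lem:event} give
\begin{equation}\label{eq:section}
 n\,\E_{P_X}\varphi(g_w)\le G_\varphi(1/p(w))
 \qquad\text{whenever }\varphi\in\F\text{ and }p(w)>0 .
\end{equation}

Take $\varphi=\mf$ and average over $Q_W$. Since $\E_{Q_W}[1/p(W)]\le1/\gamma$,
Lemma~\ref{lem:G}(i) yields $nD_\mf(Q_{XW}\|P_XQ_W)\le G(1/\gamma)$. This proves
\eqref{eq:sanovA}.

Next take $\varphi(t)=\mf(c(w)t)-\mf(c(w))$, which belongs to $\F$. Then
\eqref{eq:section} becomes
\[
 n\big[\E_{P_X}\mf(c(w)g_w)-\mf(c(w))\big]
 \le p(w)\mf(1/\gamma)+(1-p(w))\mf(0)-\mf(c(w)).
\]
This also holds when $p(w)=0$, as both sides then vanish. Averaging over $P_W$
gives
\[
 n\big[D_\mf(Q_{XW}\|P_XP_W)-D_\mf(Q_W\|P_W)\big]\le G(1/\gamma)-D_\mf(Q_W\|P_W),
\]
which proves \eqref{eq:sanovB}. \qed

\subsection{Proof of Proposition \ref{prop:super}}\label{pf:super}

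We may assume that $D_\mf(P\|Q)<\infty$. By Jensen's inequality, the other
divergences are then finite too. For $u,v\ge0$, and with $0/0=0$, put
\[
 B(u,v)=\int_0^1(1-s)\,\frac{(v-u)^2}{h(u+s(v-u))}\,ds\in[0,\infty].
\]
The function $x^2/y$ is jointly convex and non-increasing in $y\ge0$, and $h$ is
concave, so $B$ is convex. By Fatou's lemma $B$ is also lower semicontinuous, so
the conditional Jensen inequality applies to it.

For $u>0$, Taylor's formula gives $B(u,v)=\mf(v)-\mf(u)-\mf'(u)(v-u)$. Suppose
that $U,V\ge0$ are integrable and $\E[V|U]=U$. Then $V=0$ almost surely on
$\{U=0\}$, and conditioning on $U$ shows that
\begin{equation}\label{eq:gap}
 \E\,\mf(V)=\E\,\mf(U)+\E\,B(U,V).
\end{equation}

Take all expectations under $Q$. Put $V_i=\E[\frac{dP}{dQ}|W,X_1,\dots,X_i]$ for
$0\le i\le n$, and $Y_i=\E[\frac{dP}{dQ}|W,X_i]$. By independence, the
conditional mean of $(V_{i-1},V_i)$ given $(W,X_i)$ is $(V_0,Y_i)$. Hence, by
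\eqref{eq:gap} and Jensen's inequality,
\[
 \E\,\mf(V_n)-\E\,\mf(V_0)=\sum_i\E\,B(V_{i-1},V_i)\ge\sum_i\E\,B(V_0,Y_i)
 =\sum_i\big[\E\,\mf(Y_i)-\E\,\mf(V_0)\big].
\]
Since $V_n$, $V_0$ and $Y_i$ are the densities of $P$, $P_W$ and $P_{X_iW}$, this
is the claim. \qed

\subsection{Proof of Theorem \ref{thm:gen}}\label{pf:gen}

Let $T$ be an independent uniform index. Then $X_T\sim\mu$ and
$\E[\gen(W,X_T)]=\frac1n\sum_i\E[\gen(W,X_i)]$. Since
$P_{X_TW}=\frac1n\sum_iP_{X_iW}$, the convexity of $\mf$ and
Proposition~\ref{prop:super} give
\[
 n\big[D_\mf(P_{X_TW}\|\mu Q_W)-D_\mf(P_W\|Q_W)\big]
 \le D_\mf(P_{X^nW}\|\mu^{\otimes n}Q_W)-D_\mf(P_W\|Q_W)
\]
whenever $D_\mf(P_W\|Q_W)<\infty$. Setting $Q_W=P_W$, or taking the infimum over
$Q_W$, we get $nI_\mf(X_T;W)\le I_\mf(X^n;W)$ for the two notions. Hence
$\U_1(R)\le\U_2(R/n)$.

The cardinality bound is the usual Carath\'eodory argument. Fix a channel that
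is feasible for $\U_2(R)$ under the CKZ notion. The mean of the integrable
finite-dimensional vector
\[
 w\mapsto\big(P_{X|W=w},\ D_\mf(P_{X|W=w}\|\mu),\ \E[\gen(w,X)|W=w]\big)
\]
is a convex combination of finitely many of its values. Keep these values and
vary their non-negative weights. Maximize the last coordinate, subject to the
first being $\mu$ and the second being at most $R$. This is a feasible and
bounded linear program with $|\mathcal X|$ equalities and one inequality, so it
has an optimal solution with at most $|\mathcal X|+1$ non-zero weights. These
weights define a feasible channel whose objective value is no smaller. \qed

\end{document}
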